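# Nonperturbative and Log-Periodic Polydispersity Exponents in Aggregation Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the mean-field aggregation of particles of mass $s=R^D$ in $d$ dimensions, whose scaled mass distribution diverges as $s^{-\tau}$ at small $s$. For $d=1$ we obtain explicit bounds on $\tau$ for every $D>1$, and prove that $\tau-1\sim e^{-\gamma}e^{-D}$ at large $D$, where $\gamma$ is Euler's constant. For $d$ slightly above 1 we prove that $D(\tau-1)$ has no limit as $D\to\infty$. It oscillates between values close to 0 and 1, and obeys an explicit log-periodic law up to an error that vanishes as $d\to1$.

---

Aerosols, colloids and droplets coarsen through irreversible mergers. When spatial correlations can be neglected, their mass distribution obeys Smoluchowski's equation [1], and the physics enters only through the rate $K(x,y)$ at which masses $x$ and $y$ merge. For a homogeneous kernel one expects the scaling form $\bar s^{-2}f(s/\bar s)$ at late times, where $\bar s$ is the typical mass.

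Van Dongen and Ernst [2] related the behavior of $f$ at small mass to that of $K$ for very unequal masses. If $K(x,y)$ has a finite nonzero limit as $x\to0$, then $f(x)\sim x^{-\tau}$, with an exponent that dimensional analysis does not fix. The standard example is

$$K(x,y)=(x^{1/D}+y^{1/D})^d,\qquad \lambda=d/D<1. \tag{1}$$

Cueille and Sire [3,4] bounded $\tau$ for this kernel by moment inequalities, improving on [5], and expanded it around solvable limits (see [6] for a review). For $d<1$ they found $\tau=2-2^{1-d}+O(D^{-2})$. This expansion breaks down for $d\ge1$. For $d=1$ they suggested that $\tau-1$ is nonperturbative in $1/D$, but did not determine its size. For $d>1$ an ansatz for $f$ led them to

$$\tau=1+\kappa_0(d)/D+O(D^{-2}), \tag{2}$$

together with an estimate of $\kappa_0$.

Later rigorous work established the existence of scaling functions for the kernel (1) [7]. For $d=1$ it also gave their regularity, the power law, and the bounds $1<\tau<\min(3/2,1+\lambda)$ [8,9]. To our knowledge, the large $D$ behavior of $\tau-1$ has remained undetermined for $d\geq 1$.

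In this Letter we determine it at $d=1$ and just above. For $d=1$ and every $D>1$ we prove

$$D\,(2-\tau)\;\le\;\ln\frac1{\tau-1}\;\le\;\frac{D^2}{D-1}\,(2-\tau), \tag{3}$$

and, as $D\to\infty$,

$$\tau-1=e^{-\gamma}e^{-D}\,[1+o(1)]. \tag{4}$$

For $d>1$, put $\eta=1-2^{1-d}$ and $\kappa=D(\tau-1)$. We prove that there is an absolute constant $\eta_0>0$ with the following property. For $0<\eta<\eta_0$ there is a number $\rho=\eta\,[1+O(e^{-1/(800\eta)})]$, depending only on $d$, such that for all $D\ge\eta^{-1/3}$ we have $0<\kappa\le d$ and

$$\kappa e^{-\kappa}=\sum_{k\in\mathbb Z}D\rho^k e^{-D\rho^k}+O(\delta),\qquad \delta=\eta^{1/3}\ln\frac1\eta . \tag{5}$$

The error is uniform in $D$, and the sum is periodic in $\ln D$. It follows that Eq. (2) fails for every value of $\kappa_0$ when $d$ is close to 1. All these results hold for every scaling function, so uniqueness is not needed.

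By a scaling function we mean a nonzero $f\ge0$ with $\int(x+x^2)f\,dx<\infty$ that solves the scaling equation in its integrated form,

$$x^2f(x)=\int_0^x dy\int_{x-y}^\infty dz\; yK(y,z)f(y)f(z). \tag{6}$$

In this normalization the exponent is given by [2,3]

$$\tau=2-M_\lambda,\qquad M_\lambda=\int x^\lambda f(x)\,dx. \tag{7}$$

We take Eq. (7) as the definition of $\tau$. For $d=1$ it is known to give the power law [8,9], and for $d>1$ we shall check that it gives the exponent of the tail $F(x)=\int_x^\infty f$. Equations (6) and (7) are invariant under $f(x)\to b^{1+\lambda}f(bx)$.

As in [10], we use the test functions $u_p(x)=1-e^{-px}$, and we set

$$\phi(p)=\int u_pf\,dx,\qquad \psi(p)=\int x^\lambda u_pf\,dx.$$

Multiplying Eq. (6) by $-(u_p/x)'\ge0$, integrating and symmetrizing, we get

$$\phi-p\phi'=\frac12\iint K(x,y)\,u_p(x)u_p(y)f(x)f(y)\,dx\,dy. \tag{8}$$

*Exact bounds for $d=1$ –* From [8,9] we use only that $f$ is continuous on $(0,\infty)$ and that $0<\theta<\lambda$, where $\theta=\tau-1$. Define

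$$A(x)=\theta+\int_0^xy^\lambda f(y)\,dy\quad(x\ge0),\qquad A(x)=0\quad(x<0).$$

By Eq. (7), $dA$ is a probability measure, with an atom $\theta$ at the origin.

For $d=1$, Eq. (8) reads $\phi'=(\phi/p)(1-\psi)$. The three functions $\phi'$, $\phi/p$ and $1-\psi$ are the Laplace transforms of $xf$, $F$ and $dA$. Hence $xf=F*dA$ (the equation is also rewritten in terms of $F$ in [9]). Equivalently,

$$\frac{xA'(x)}{A(x)}=x^\lambda\int_0^\infty f(z)\left[1-\frac{A(x-z)}{A(x)}\right]dz. \tag{9}$$

Both sides are continuous, so this holds for every $x>0$.

We first show that $A(x)/x$ is nonincreasing. This ratio diverges as $x\to0$. If it increased somewhere, its minimum over some interval $(0,x_1]$ would be reached at an interior point $x_0$. There the left side of Eq. (9) equals 1, while the bracket is at most $\min(1,z/x_0)\le(z/x_0)^\lambda$. This gives $1\le M_\lambda=1-\theta$, a contradiction.

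Now divide Eq. (9) by $x$ and integrate over $x>0$. The region $x<z$ contributes $M_\lambda/\lambda$. Putting $x=zv$ in the remainder, we obtain

$$\ln\frac1\theta=D(1-\theta)+J,\qquad J=\int_0^\infty j(z)\,z^\lambda f(z)\,dz, \tag{10}$$

$$j(z)=\int_1^\infty v^{\lambda-1}\left[1-\frac{A(zv-z)}{A(zv)}\right]dv.$$

Since $A$ is nondecreasing and $A(x)/x$ is nonincreasing, the last bracket lies between $0$ and $1/v$. Thus $0\le j\le D/(D-1)$, which proves Eq. (3).

For $D=4$, Eq. (3) and $\theta<1/D$ give $1.0048<\tau<1.02$, compared with $1\le\tau\le1.075$ in [3,4]. For $D=2$ the bounds of [3,4] remain tighter. As $D\to\infty$, the ratio of our upper and lower bounds on $\tau-1$ tends to $e$.

*Large $D$ for $d=1$ –* The first inequality in Eq. (3) gives $D\theta e^{-D\theta}\le De^{-D}$. Since $D\theta<1$, it follows that $D\theta\to0$. By Eq. (10), Eq. (4) therefore amounts to $J\to\gamma$.

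Fix the mass scale by $A(1)=1/2$. Keeping only $z>x$ in Eq. (9) and integrating over $x>1$, we find

$$\int_1^\infty\frac{1-z^{-\lambda}}{\lambda}\,dA(z)\le\ln2.$$

Thus $\limsup_{D\to\infty}[1-A(Z)]\le\ln2/\ln Z$ for $Z>1$, and the measures $dA$ are tight.

Let $\nu$ be a weak limit point, and put $\psi_0(p)=\int u_p\,d\nu$. The functions $\phi$, $p\phi'$ and $\psi$ are the integrals of $x^{-\lambda}u_p$, $px^{1-\lambda}e^{-px}$ and $u_p$ against $dA$. These integrands are uniformly bounded and converge locally uniformly on $[0,\infty)$. Equation (8) then gives $p\psi_0'=\psi_0(1-\psi_0)$.

Because $\nu([1,\infty))\ge1/2$, we have $0<\psi_0<1$, so that $\psi_0=p/(p+b)$ with $b>0$. Hence $\nu$ is exponential, and the normalization forces $b=\ln 2$. It follows that $A(x)\to1-e^{-bx}$ uniformly.

The integrand of $j$ is at most $v^{-3/2}$ for $D\ge2$. So $j$ stays bounded and converges locally uniformly on $(0,\infty)$. After scaling out $b$,

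$$J\to\int_0^\infty dz\,e^{-z}\int_z^\infty\frac{e^z-1}{e^x-1}\,\frac{dx}x=\int_0^\infty\left(\frac1{e^x-1}-\frac{e^{-x}}x\right)dx=\gamma. \tag{11}$$

This proves Eq. (4).

*Reduced equations for $d>1$ –* From now on $\eta$ is smaller than a suitable absolute constant, $\Lambda=\eta^{-1/3}$, $D\ge\Lambda$ and $\varepsilon=1/D$. In particular $d\le2$, $D\ge32$ and $\lambda\le1/8$. All constants $C$, and those implied by $O(\cdot)$, are absolute.

Let $g(r)=(1+r)^d-1$ and $\mathcal R(r,r')=(r+r')^d-r^d-r'^d$. For $0<r,r'\le1$,

$$r\le g(r)\le(2^d-1)r,\qquad 0<\mathcal R(r,r')\le C\eta\sqrt{rr'},\qquad \mathcal R(1,1)=\frac{2\eta}{1-\eta}. \tag{12}$$

The bound on $\mathcal R$ follows from homogeneity, from $d-1\le2\eta$, and from

$$\mathcal R(r,1)=(1+r)[(1+r)^{d-1}-1]+r(1-r^{d-1})\le(d-1)\,r\,(2-\ln r).$$

Call a positive function $h$ *slow* if $|(\ln h)'|\le2$. The functions $e^{ds}$, $g(e^s)$ and $\mathcal R(e^s,r')$ are slow in $s$. For the last one, this follows from Euler's relation, because $\mathcal R$ increases in each variable. Positive mixtures of slow functions are slow.

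Equation (8) can be written

$$p\phi'=\phi\,(1-\psi)-\frac12\iint\mathcal R(x^\varepsilon,y^\varepsilon)\,u_p(x)u_p(y)f(x)f(y)\,dx\,dy. \tag{13}$$

Thus $\psi<1$ and $M_\lambda\le1$. Since $u_p(x)\le(px)^\lambda$, we also have $\phi\le p^\lambda$. On the other hand, $K\le2(x^\lambda+y^\lambda)$ gives $p\phi'\ge\phi(1-2\psi)$. If $M_\lambda\le1/4$, then $\phi$ would grow at least like $p^{1/2}$, which is impossible. We may therefore fix the mass scale by $\psi(1)=1/4$.

Let $X_p$ be a random variable with density $xe^{-px}f(x)/\phi'(p)$, and put $Z_p=pX_p$. Differentiating Eq. (8) gives

$$\omega:=\langle Z_p\rangle=-\frac{p\phi''}{\phi'}=\psi+\left\langle\int y^\lambda g\big((X_p/y)^\varepsilon\big)u_p(y)f(y)\,dy\right\rangle. \tag{14}$$

The bounds on $K$ and $\phi$ and Jensen's inequality give $\omega\le2(\omega^\lambda+1)$, so $\omega\le5$. For $p\ge1$ we also have $\omega\ge1/4$, whence

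$$\langle e^{-vZ_p}\rangle=\phi'(p+pv)/\phi'(p)\le(1+v)^{-1/4}.$$

Integrating this against $v^{-7/8}dv$ bounds $\langle Z_p^{-1/8}\rangle$. We obtain the first of the two estimates

$$\big\langle e^{|\ln Z_p|/8}\big\rangle\le C\quad(p\ge1),\qquad \int e^{|\ln y|/8}\,y^\lambda u_1(y)f(y)\,dy\le C. \tag{15}$$

For the second, note that $y^{\lambda-1/8}u_1(y)\le y^\lambda$ when $y\le1$. For $p\le1$ we have $p\phi'\ge\phi/2$, so $\phi(p)\le p^{1/2}$. This gives $F(y)\le2\phi(1/y)\le2y^{-1/2}$ for $y\ge1$, which controls the rest of the integral.

We now use the variable $t=\varepsilon\ln p\ge0$, so that $e^{-t}$ is the radius being probed. Define

$$a=D(1-\psi),\qquad c=Dp^{-\lambda}\phi,\qquad w=D^2p^{1-\lambda}\phi'. \tag{16}$$

These functions are positive, and $a$ decreases from $3D/4$ to $\kappa$. Let $\mu$ be the measure on $[0,\infty)$ with an atom $D/4$ at $0$ and density $-a'$, so that $a(t)=D-\mu([0,t])$.

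Write $\simeq$ for equality within a factor $1+O(\varepsilon)$. For every slow $h$,

$$D\int y^\lambda h(-\varepsilon\ln y)\,u_p(y)f(y)\,dy\simeq\int_{[0,t]}h\,d\mu. \tag{17}$$

To see this, write $u_p(y)=u_1(y)+\int_1^pye^{-qy}dq$ with $q=e^{Ds}$. The left side of Eq. (17) becomes

$$D\int y^\lambda h(-\varepsilon\ln y)u_1f\,dy+\int_0^tw(s)\,\big\langle Z_q^\lambda\,h(s-\varepsilon\ln Z_q)\big\rangle\,ds.$$

By Eq. (15) and the convexity bound $e^{4\varepsilon v}-1\le32\varepsilon\,e^{v/8}$ for $v\geq0$, the first term is $\simeq Dh(0)/4$ and the average is $\simeq h(s)$. Similarly $-a'=w\langle Z_p^\lambda\rangle\simeq w$. This proves Eq. (17).

Equations (13), (14) and (16) now take the form

$$-a'\simeq w,\qquad c'=w-dc, \tag{18}$$

$$(\ln w)'=a-d-\beta, \tag{19}$$

$$w=ac-Q. \tag{20}$$

Here $\beta=D(\omega-\psi)$, and $Q$ is $D^2p^{-\lambda}$ times the term subtracted in Eq. (13). Applying Eq. (17), once in each variable for $Q$, and using Eq. (15) to replace $X_p$ by $1/p$ in $\beta$, we get

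$$c\simeq\int e^{d(s-t)}\mu(ds),\qquad \beta\simeq\int g(e^{s-t})\,\mu(ds),\qquad Q\simeq\frac12\iint\mathcal R(e^{s-t},e^{s'-t})\,\mu(ds)\mu(ds'), \tag{21}$$

with all integrals over $[0,t]$. By Eq. (12), the function $S(t)=\int_{[0,t]}e^{(s-t)/2}\mu(ds)$ controls all three:

$$c\le CS,\qquad \beta\le CS,\qquad Q\le C\eta S^2.$$

Since $\mu$ is finite, $S\to0$ and $(\ln w)'\to\kappa-d$ as $t\to\infty$. As $w$ is integrable, $\kappa\le d$.

*A cascade of peaks –* We show next that $\mu$ consists of narrow, widely separated peaks, each of which multiplies $a$ by about $\eta$. Trains of peaks at small homogeneity were found by formal asymptotics for the product kernel in [11]. There the exponent is fixed in advance, whereas here the peaks select it.

Put $\ell=1/(200\eta)$ and $\zeta=e^{-\ell/4}$, which is smaller than any power of $\eta$. Start from $t_0=0$ and $\alpha_0=D$. As long as $\alpha_k\ge\Lambda$, define

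$$\sigma_k=t_k+\tfrac14,\qquad \alpha_{k+1}=a(\sigma_k),\qquad m_k=\alpha_k-\alpha_{k+1},\qquad \rho_k=\frac{\alpha_{k+1}}{\alpha_k},\qquad e_k=\frac{\ln\alpha_k}{\alpha_k}.$$

Let $\mu_k$ be the restriction of $\mu$ to $(\sigma_{k-1},\sigma_k]$, or to $[0,\sigma_0]$ if $k=0$. Its mass is $m_k$. If $\alpha_{k+1}\ge\Lambda$, let $t_{k+1}$ be the first $t>\sigma_k$ at which $w=1$, and put $T_k=t_{k+1}-t_k$. Note that $\varepsilon\le e_0\le e_1\le\cdots$.

We prove by induction that, whenever $\alpha_k\ge\Lambda$:

- (i) if $k\ge1$, then $t_k$ exists, $\ell\le T_{k-1}\le C/\eta$, and $\mu((\sigma_{k-1},t_k])\le1$;
- (ii) $\int(e^{2|s-t_k|}-1)\,\mu_k(ds)\le C\ln\alpha_k$;
- (iii) $\rho_k=\eta[1+O(e_k+\zeta)]$, and in particular $\eta/2\le\rho_k\le2\eta$;
- (iv) $w\le e^{-\alpha_k/25}$ on $[\sigma_k,t_k+\ell]$.

Assume these statements for the indices below $k$. For $t\ge t_{k-1}+\ell$, the earlier peaks contribute to $S(t)$ at most

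$$\sum_{j<k}\alpha_je^{(\sigma_j-t)/2}\le\alpha_k\sum_{i\ge1}(2/\eta)^ie^{1/8-i\ell/2}\le\zeta\alpha_k. \tag{22}$$

Write $\alpha=\alpha_k$ and $M(t)=\alpha-a(t)$. For $k=0$ we start with $M(0)=\alpha/4$.

For $k\ge1$ we first follow the rise of the peak. By (iv) and $\alpha_{k-1}\ge\alpha/2\eta$, we have $M(t_{k-1}+\ell)\le e^{-\alpha/(60\eta)}$. From then on, as long as $M\le\alpha/4$, Eqs. (19), (21) and (22) give

$$(\ln w)'\ge\alpha-M-2-[1+O(\varepsilon)]\,[(2^d-1)M+3\zeta\alpha]\ge\alpha/3.$$

So $w$ reaches 1 at some $t_k>t_{k-1}+\ell$, with $w(s)\le e^{-\alpha(t_k-s)/3}$ on $[t_{k-1}+\ell,t_k]$ and $M(t_k)\le1$. The same growth makes $M$ reach $\alpha/4$ before $t_k+Ce_k$.

To bound $T_{k-1}$, integrate Eq. (19) over $[t_{k-1},t_k]$. There $a\ge\alpha-1$ and $\int\beta\le C\int S\le C\alpha_{k-1}$. Also $w(t_{k-1})\ge1$, which for $t_0$ is checked in the next paragraph. Hence $(\alpha-3)T_{k-1}\le C\alpha_{k-1}$, and (i) follows.

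Now let $k\ge0$ and $t\ge t_k$. We have $S\le2\alpha$, so $Q\le C\eta\alpha^2$ and $w\le ac\le C\alpha^2$. While $\alpha/4\le M\le3\alpha/4$ and $t-t_k\le1/100$, Eq. (21) gives $c\ge0.9M$. Equation (20) then yields

$$w\ge0.9M(\alpha-M)-C\eta\alpha^2\ge\alpha^2/8.$$

In particular $1\le w(0)\le CD^2$. It also follows that $M$ reaches $3\alpha/4$ at some $t'\le t_k+Ce_k$.

On $[t',\sigma_k]$ we have $a\le\alpha/4$, while

$$\beta\ge[1-O(\varepsilon)]\,e^{-1/4}(3\alpha/4-1)\ge\alpha/2.$$

Therefore $w(t)\le C\alpha^2e^{-\alpha(t-t')/4}$ on this interval, and $w(\sigma_k)\le e^{-\alpha/20}$.

These estimates give (ii). The interval $[t_k,t']$ contributes $O(\alpha e_k)=O(\ln\alpha)$, and so does the exponential decay after $t'$. The rise contributes $O(1/\alpha)$, and the part before $t_{k-1}+\ell$ contributes at most $e^{C/\eta}e^{-\alpha/(60\eta)}\le1$. Since $m_k\ge3\alpha/4$, (ii) implies that for every slow $h$,

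$$\int h\,d\mu_k=m_kh(t_k)\,[1+O(e_k)]. \tag{23}$$

At $t=\sigma_k$, Eqs. (12) and (21)–(23) now give

$$c=e^{-d/4}m_k\,[1+O(e_k+\zeta)],\qquad Q=e^{-d/4}\frac{\eta\,m_k^2}{1-\eta}\,[1+O(e_k+\zeta)].$$

Moreover $w(\sigma_k)=O(e_kQ)$, because $\eta\ge\alpha^{-3}$. Equation (20) becomes

$$\frac{\rho_k}{1-\rho_k}=\frac{\eta}{1-\eta}\,[1+O(e_k+\zeta)],$$

which is (iii). Finally, $(\ln w)'\le a\le2\eta\alpha$ after $\sigma_k$. Over a length $\ell$, $\ln w$ therefore gains at most $\alpha/100$, which gives (iv) and closes the induction.

Let $n$ be the first index with $\alpha_n<\Lambda$. By (iii),

$$\eta\Lambda/2\le\alpha_n<\Lambda,\qquad \sum_{k<n}e_k\le C\delta.$$

*Period of the cascade –* The number $n$ of peaks diverges with $D$, so the errors $O(\zeta)$ in (iii) cannot simply be added up. We show that they only change $\eta$ into a nearby constant $\rho$.

For $k\le n-2$ put $x_k=\rho_k/\eta$ and $y_k=\eta T_k$. The point $z_k=(x_k,y_k)$ lies in a fixed box $B=[1/2,2]\times[1/200,C_0]$, with $C_0\ge4$. For $j\le k$, the quantities

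$$q_j:=\frac{m_j}{\alpha_k}=\frac{1-\rho_j}{\rho_j\cdots\rho_{k-1}},\qquad t_k-t_j=T_j+\dots+T_{k-1}$$

are explicit functions of $z_j,\dots,z_k$.

Evaluate Eq. (20) at $\sigma_k$ again, this time applying Eq. (23) to all the peaks $j\le k$. After division by $e^{-d/4}\eta\alpha_k^2$,

$$x_k(1-\eta x_k+U_k)=\frac{(1-\eta x_k)^2}{1-\eta}+V_k+O(e_k), \tag{24}$$

$$U_k=\sum_{j<k}q_je^{d(t_j-t_k)},\qquad V_k=\frac1{2\eta}\sum_{\substack{i,j\le k\\(i,j)\ne(k,k)}}q_iq_j\,\mathcal R(e^{t_i-t_k},e^{t_j-t_k}).$$

Next integrate Eq. (19) over $[t_k,t_{k+1}]$, and let $G(v)=\int_v^\infty g(e^{-s})\,ds$. The change in $\ln w$ is $O(\ln\alpha_k)$. By (i), (ii) and Eq. (23),

$$\int(a-d)\,dt=\alpha_{k+1}T_k+O(\ln\alpha_k+1/\eta),$$

$$\int\beta\,dt=\sum_{j\le k}m_j\,[G(t_k-t_j)-G(t_{k+1}-t_j)]+O(\ln\alpha_k).$$

For the term $j=k$ we used (ii) and the fact that $\int_{\max(s,t_k)}^{t_{k+1}}g(e^{s-t})\,dt$ has a bounded derivative in $s$. Dividing by $\alpha_k$ and using $1/(\eta\alpha_k)\le2e_{k+1}$, we get

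$$x_ky_k=(1-\eta x_k)G(0)+W_k+O(e_{k+1}), \tag{25}$$

$$W_k=\sum_{j<k}q_jG(t_k-t_j)-\sum_{j\le k}q_jG(t_{k+1}-t_j).$$

Put $E_k=(1-\eta)(V_k-x_kU_k)/(1-\eta x_k)$. Equations (24) and (25) rearrange into

$$z_k=z^\circ+\mathcal E(z_k,z_{k-1},\dots,z_0)+O(e_{k+1}), \tag{26}$$

$$z^\circ=\big(1,\,(1-\eta)G(0)\big),\qquad \mathcal E=\left(E_k,\ \frac{W_k-G(0)E_k}{x_k}\right).$$

Since $1\le G(0)\le3$, the point $z^\circ$ lies well inside $B$.

The same sums define $\mathcal E$ for any finite or infinite sequence in $B$, in a way that depends only on $d$. By Eq. (12), the terms whose earliest peak is $k-i$, with $i\ge1$, total at most $(C/\eta)^ie^{-i\ell/2}$. The only other term is $q_kG(T_k)=O(e^{-\ell})$. The variable $z_{k-i}$ enters only terms that involve a peak $j\le k-i$, and differentiating a term costs at most a factor $C/\eta$.

Consequently $|\mathcal E|\le\zeta$, and the Lipschitz constant of $\mathcal E$ in $z_{k-i}$ is at most $\zeta^{\max(i,1)}$. Cutting an infinite sequence after $k+1$ entries changes $\mathcal E$ by at most $\zeta^{k+1}$.

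The map $z\mapsto z^\circ+\mathcal E(z,z,\dots)$ is thus a contraction of $B$. Let $z^*=(x^*,y^*)$ be its fixed point, and define $\rho=\eta x^*$. Then $\rho$ depends only on $d$, and $|\rho/\eta-1|\le\zeta$. By Eq. (26), the distances $\Delta_k=|z_k-z^*|$ satisfy

$$\Delta_k\le\zeta\Delta_k+\sum_{i=1}^k\zeta^i\Delta_{k-i}+\zeta^{k+1}+Ce_{k+1}.$$

Summing over $k\le n-2$ gives $\sum\Delta_k\le C\delta$. Using (iii) for the last ratio $\rho_{n-1}$, we conclude that, uniformly in $D$,

$$\alpha_n=D\rho^n\,[1+O(\delta)]. \tag{27}$$

*Log-periodic law for $\tau$ –* It remains to relate $\kappa$ to $\alpha_n$. Put $t_*=t_{n-1}+\ell$. By (iv) and Eq. (22),

$$a(t_*)=\alpha_n+O(\eta),\qquad S(t_*)=O(\eta).$$

The mass of $\mu$ beyond $t_*$ is at most $\Lambda$. So on $[t_*,\infty)$ both $\sup S$ and $\int S\,dt$ are $O(\Lambda)$, and

$$\int_{t_*}^\infty Q\,dt\le C\eta\Lambda^2=C\eta^{1/3}.$$

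Without $Q$ and the $O(\varepsilon)$ error, Eqs. (18) and (20) would be the Kermack–McKendrick epidemic equations [12]. We use their classical first integral $H=c+a-d\ln a$. In the present system it obeys exactly

$$H'=(w+a')\left(1-\frac da\right)-\frac{dQ}a,\qquad |w+a'|\le C\varepsilon|a'|. \tag{28}$$

Dropping the last term and integrating shows that $(1-C\varepsilon)\ln(1/a)$ is bounded above. Hence $\kappa>0$.

By Eq. (19), the logarithmic slope of $p\phi'$ tends to $\tau-1$, which we now know lies in $(0,1)$. Since $\phi/p$ is the Laplace transform of the monotone function $F$, Karamata's theorems [13] give $F(x)=x^{1-\tau+o(1)}$ as $x\to0$. So Eq. (7) is indeed the small-mass exponent.

Equation (28) also gives

$$|(e^{-H})'|\le a^{d-1}e^{-a}\,[\,C\varepsilon(a+2)|a'|+2Q\,].$$

The integral of the right side over $[t_*,\infty)$ is $O(\varepsilon+\eta^{1/3})=O(\eta^{1/3})$. As $c(t_*)=O(\eta)$ and $c(\infty)=0$, we find

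$$\kappa^de^{-\kappa}=\alpha_n^de^{-\alpha_n}+O(\eta^{1/3}).$$

Replacing $v^de^{-v}$ by $ve^{-v}$ costs $O(\eta)$, uniformly in $v\ge0$. With Eq. (27), this yields

$$\kappa e^{-\kappa}=D\rho^ne^{-D\rho^n}+O(\delta).$$

Finally, $D\rho^{n+1}=O(\eta^{2/3})$ and $D\rho^{n-1}\ge\Lambda/8$, so the terms $k\ne n$ in Eq. (5) add up to $O(\eta^{2/3})$. This proves Eq. (5).

To read off the oscillation, recall that $\kappa\le d=1+O(\eta)$, and that $ve^{-v}$ increases up to a quadratic maximum at $v=1$. Let $k$ be a positive integer. At $D=\rho^{-k}$ the sum in Eq. (5) is $e^{-1}+O(\eta)$, so $\kappa=1+O(\delta^{1/2})$. At $D=\rho^{-k-1/2}$ the sum is $O(\eta^{1/2})$, so $\kappa=O(\delta)$. For every fixed $d>1$ close enough to 1, and any choice of scaling functions, we therefore have

$$\liminf_{D\to\infty}D(\tau-1)\le C\delta\;<\;1-C\delta^{1/2}\le\limsup_{D\to\infty}D(\tau-1). \tag{29}$$

This rules out Eq. (2).

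At $D=v\rho^{-k}$ with $0<v<1$ fixed, Eq. (5) gives $\tau-1=\rho^k[1+O(\delta)]$, now with a constant depending on $v$. So $\tau-1$ descends a staircase with plateaus near $\rho,\rho^2,\rho^3,\dots$. The first plateau, $\tau\approx2-2^{1-d}$, continues the $d<1$ value of [3,4] across $d=1$. Each later one comes from a further peak of small particles, which the ansatz behind Eq. (2) does not contain.

In conclusion, $\tau-1$ at large $D$ is exponentially small for $d=1$, with the exact prefactor $e^{-\gamma}$. Just above $d=1$ it is $O(1/D)$, but its coefficient oscillates in $\ln D$ with period $\ln(1/\rho)$. We have not computed $\eta_0$, and the proof relies on the wide separation of the peaks. It therefore does not decide whether $D(\tau-1)$ converges for larger $d$, such as $d=2$.
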